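\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dvol}{\,\mathrm{d}vol}
\newcommand{\dA}{\,\mathrm{d}A}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cp}{\mathfrak{c}}

\title[A short proof of the Penrose inequality for half-spaces]{A short proof of the Riemannian Penrose inequality for asymptotically flat half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Koerber's Riemannian Penrose inequality for three-dimensional asymptotically flat half-spaces, including the case of equality. Like Eichmair and Koerber, we reduce it by reflection to the inequality for manifolds without boundary. Our reduction rests on one identity, which expresses scalar curvature, boundary mean curvature and mass together through first derivatives of the metric. It allows us to make the metric Euclidean near infinity and a product near the boundary using only cut-off functions, and then to restore curvature and mass by solving one linear equation. No pointwise curvature estimate near the boundary or at infinity is needed, and no rigidity theorem for the mass is quoted.
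\end{abstract}
\maketitle

\section{Introduction}
A complete, connected Riemannian three-manifold $(Y,\gamma)$ without boundary is called \emph{harmonically flat} if the complement of some compact set consists of finitely many ends, each isometric to the exterior of a ball in $\R^3$ with a metric $\mathcal U^4g_e$. Here $g_e$ is the Euclidean metric and $\mathcal U=1+\mathfrak m/(2|x|)+O(|x|^{-2})$ is a Euclidean harmonic function. The number $\mathfrak m$ is the ADM-mass of the end. When the scalar curvature $\Sc$ is non-negative, the mass is bounded from below by the positive mass theorem of Schoen and Yau \cite{SY} and by the Riemannian Penrose inequality, which is due to Huisken and Ilmanen \cite{HI} for one horizon component and to Bray \cite{Bray} in general. We use these results in the following form.

\begin{thm}[Schoen--Yau, Bray]\label{closed}
Let $(Y,\gamma)$ be harmonically flat with $\Sc\geq0$.
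\begin{enumerate}
\item[(i)] If $Y$ has one end, then $\mathfrak m\geq0$.
\item[(ii)] If $Y$ has two ends, then each satisfies $\mathfrak m\geq\sqrt{A/(16\pi)}$, where $A$ is the infimum of the areas of all surfaces separating the ends.
\end{enumerate}
\end{thm}

A \emph{separating surface} is the smooth, compact, possibly disconnected boundary of a region which agrees with one of the ends outside a compact set. Part (ii) is \cite[Theorem 1]{Bray}, applied to a separating surface of least area. Such a surface exists since large coordinate spheres are mean convex, and it is an outer-minimizing horizon.

This article concerns the analogue of (ii) in the presence of a non-compact boundary. A smooth, complete, connected three-manifold $(M,g)$ with boundary is an \emph{asymptotically flat half-space} if the complement of some compact set consists of ends diffeomorphic to $\R^3_+\setminus B_1(0)$, where $\R^3_+=\{x_3\geq0\}$, in which
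\begin{equation}\label{decay}
|g-g_e|+|x||\partial g|\leq c|x|^{-1}.
\end{equation}
Let $H$ be the mean curvature of $\partial M$, that is, the tangential divergence of its outward unit normal. If $\Sc$ and $H$ are integrable, each end has the mass
\begin{equation}\label{mass}
m=\lim_{r\to\infty}\frac1{16\pi}\bigg(\int_{\{|x|=r,\,x_3\geq0\}}(\partial_lg_{il}-\partial_ig_{ll})\frac{x_i}{r}+\int_{\{|x|=r,\,x_3=0\}}g_{i3}\frac{x_i}{r}\bigg),
\end{equation}
where the integrals are Euclidean. Almaraz, Barbosa and de Lima \cite{ABL} showed that $m$ is a geometric invariant and proved a positive mass theorem for it.

A compact, connected surface in $M$ is \emph{closed} if it has no boundary and avoids $\partial M$. It is a \emph{free boundary surface} if it meets $\partial M$ orthogonally and precisely along its non-empty boundary. An \emph{exterior region} is a connected, non-compact region $M'\subset M$ whose interior boundary $\tilde\partial M'=\overline{\partial M'\setminus\partial M}$ is a compact minimal surface with closed and free boundary components, and which contains no further closed or free boundary minimal surface. We will see that it has exactly one end. The model is the exterior region of the Schwarzschild half-space of mass $m>0$,
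\begin{equation}\label{model}
\big(\{x\in\R^3_+:|x|\geq m\},\ (1+m/|x|)^4g_e\big).
\end{equation}

\begin{thm}\label{main}
Let $(M,g)$ be an asymptotically flat half-space with $\Sc\geq0$ and $H\geq0$, and let $M'$ be an exterior region with mass $m$ and $\tilde\partial M'\neq\emptyset$. Then
\[
m\geq\sqrt{\frac{|\tilde\partial M'|}{32\pi}},
\]
and equality holds if and only if $(M',g)$ is isometric to \eqref{model}.
\end{thm}

Koerber \cite[Theorem 1.2]{Koe} proved this with one free boundary component in place of $\tilde\partial M'$, assuming also that $\Rc\geq-c|x|^{-2}g$. That statement is contained in Theorem \ref{main}, because equality for one component forces equality for the whole interior boundary. Koerber's proof develops the weak inverse mean curvature flow with free boundary. Xia, Yin and Zhou \cite{XYZ} recently derived the inequality for a connected horizon from monotonicity formulas for $p$-harmonic functions.

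The closest earlier work is that of Eichmair and Koerber \cite{EK}. Assuming decay of two derivatives of the metric, they treat the whole interior boundary in dimensions up to seven by doubling $M$ and applying the Penrose inequality without boundary. They first deform the end to a conformally flat one by solving a mixed boundary value problem, and follow the horizon using compactness of stable minimal surfaces. They then make the horizon a strict barrier, smooth the double by the method of Miao \cite{Miao} with pointwise control of the scalar curvature and of the mean curvature of the horizon, and make a further conformal change. For the case of equality, they construct local deformations adapted to the second fundamental form of $\partial M$ and invoke the rigidity of the Penrose inequality.

We now describe our proof. It is also a reduction by reflection, and we do not reprove Theorem \ref{closed}. What we remove is the need for a careful smoothing. With respect to an orthonormal frame, $\Sc$ is a divergence plus terms quadratic in $\partial g$. If the frame is adapted to the boundary, the boundary terms of this divergence are exactly the mean curvature and the mass \eqref{mass}. The combination of the three quantities is therefore continuous under changes of the metric which are small in a first-order Sobolev norm. Cutting the metric off, so that it becomes Euclidean near infinity and a product near all of $\partial M'$, is such a change. The new metric can be reflected smoothly across both $\partial M$ and the horizon. Its mass is zero and its curvature may be very negative, but a single conformal factor close to $1$ repairs both defects. The horizons of the approximating metrics never have to be located, since a lower bound for the area of all separating surfaces survives uniform convergence. The same approximation also settles the case of equality.

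Several ingredients are borrowed. Half-spaces are doubled in \cite{ABL,EK}. The frame expression for the mass and the continuity of the difference between mass and total scalar curvature are classical for manifolds without boundary, see \cite{Bar86,Bar05}, and scalar curvature is treated as a first-order distribution in \cite{LL}. Approximation followed by a conformal correction goes back to \cite{SY}; see \cite{Miao,JSZ} for non-smooth metrics. In the case of equality we combine the initial variation of Bray's conformal flow \cite{Bray}, the conformal compactification of Bunting and Masood-ul-Alam \cite{BM} and the Ricci variation of \cite{SY}. Besides Theorem \ref{closed}, we rely only on linear elliptic theory and the standard theory of perimeter minimizers. No statement from \cite{Koe} or \cite{EK} is used.

Section \ref{sec exterior} shows that the horizon minimizes area, and Section \ref{sec formula} contains the first-order formula. The approximation is carried out in Section \ref{sec approx}, and Theorem \ref{main} is proved in Section \ref{sec proof}.

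\section{Exterior regions and their reflections}\label{sec exterior}
In this section we fix notation and bound the area of separating surfaces from below. The hypotheses of Theorem \ref{main} are in force from now on.

\subsection{Notation}
We write $N$ for the metric completion of $M'$. It is a manifold with corners whose faces, the interior boundary $\Sigma$ and the part $S$ of $\partial N$ lying in $\partial M$, meet orthogonally. Its interior is $N^\circ$. Functions in $C^\infty_c(N)$ need not vanish on $\partial N$. They satisfy
\begin{equation}\label{sobolev}
\|\phi\|_{L^{3/2}}\leq c\|\nabla\phi\|_{L^1},\qquad\|\phi\|_{L^6}\leq c\|\nabla\phi\|_{L^2},
\end{equation}
by the same inequalities on $\R^3_+\setminus B_1(0)$ and the Poincar\'e inequality on a compact, connected part of $N$. On any manifold, $\mathcal D$ denotes the completion of $C_c^\infty$ in the norm $\|\nabla\phi\|_{L^2}$.

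By orthogonality, the inward unit normal of $S$ extends to a vector field tangent to $\Sigma$. Its flow gives \emph{collar coordinates} $(y,s)$, with $y\in S$ and $s\geq0$ small, in which $\Sigma=\{y\in\partial\Sigma\}$.

Take four copies $N_1^\pm,N_2^\pm$ of $N$. Glue $N_1^\pm$ to $N_2^\pm$ along $S$, and glue $N_a^+$ to $N_a^-$ along $\Sigma$ for $a=1,2$. The result is a connected manifold $Y$ without boundary, with a projection $\pr:Y\to N$. We use the same symbol for a metric on $N$ and its lift to $Y$. A metric on $N$ is called \emph{reflective} if its lift and the two reflections are smooth for some smooth structure on $Y$ inducing the given one on each copy. In this case $S$ and $\Sigma$ are totally geodesic.

\subsection{The area of separating surfaces}
For a set $E\subset N$ of finite perimeter with reduced boundary $\partial^*E$, let
\[
\Sigma_E=(\partial^*E\cap N^\circ)\cup(\Sigma\setminus\partial^*E)
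\]
be the surface obtained by moving $\Sigma$ across $E$.

We need the following regularity theorem; see \cite[Part III]{Mag} for the interior theory and \cite{GJ,Gru,DPM15,DPM17} for the boundary. In a smooth Riemannian three-manifold with boundary, let $P$ denote perimeter in the interior. Suppose that $P(G)<\infty$ and
\begin{equation}\label{almost}
P(G)\leq P(G')+\Lambda|G\Delta G'|\quad\text{whenever $G\Delta G'$ is precompact}.
\end{equation}
Then the closure of the interior part of $\partial^*G$ is an embedded $C^1$-surface which meets the ambient boundary orthogonally and precisely along its own boundary. It is smooth and minimal wherever one can take $\Lambda=0$.

\begin{lem}\label{minimizing}
$N$ has one end. If $E$ has finite volume, then $|\Sigma_E|\geq|\Sigma|$, with equality only if $|E|=0$.
\end{lem}
\begin{proof}
Attach $C=\Sigma\times(-1,0]$ to $N$ and extend $g$ smoothly, so that $|\Sigma_E|=P(E\cup C)$. Let $E_0$ be the union of all ends but one, and minimize $|\Sigma_E|$ subject to $|E\Delta E_0|<\infty$. By \eqref{sobolev}, $|E\Delta E_0|$ is bounded along minimizing sequences, so these subconverge in $L^1_{loc}$ to minimizers. Let $E$ be any minimizer and put $G=E\cup C$.

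Extend the unit normal of $\Sigma$ to a compactly supported vector field $V$ with $|V|\leq1$ which is tangent to the boundary of $N\cup C$. For $G'$ as in \eqref{almost}, the divergence theorem on $C\setminus G'$ gives
\[
P(G)\leq P(G'\cup C)\leq P(G')+\sup|\dv V|\,|C\setminus G'|.
\]
Thus \eqref{almost} holds, with $\Lambda=0$ away from $\Sigma$, and we may regard $\Sigma_E$ as a $C^1$-surface. It is compact, because its area is finite and the lower density bound for perimeter minimizers is uniform in the ends.

Suppose that $\Sigma_E$ touches $\Sigma$ at $p$. The surfaces are tangent there; if $p\in S$, this holds because their boundary curves touch and both surfaces are orthogonal to $S$. Choose coordinates with $\Sigma=\{x_3=0\}$ and, if $p\in S$, with $S=\{x_2=0\}$. Then $\Sigma_E$ is locally the graph of a $C^1$-function $\psi(x_1,x_2)\geq0$ vanishing at $p$. The first variation of area in upward directions is non-negative at $\psi$ and zero at the function $0$. Subtracting, we see that $\psi$ is a weak supersolution of a linear, uniformly elliptic equation in divergence form with bounded coefficients. If $p\in S$, the test functions need not vanish on $\{x_2=0\}$, so we may reflect evenly. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\psi=0$ near $p$.

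Hence every component of $\Sigma_E$ is a component of $\Sigma$ or is disjoint from $\Sigma$. In the second case it would be another closed or free boundary minimal surface in $N$, which is excluded. So $E$ has no boundary in the connected set $N^\circ$. Its complement has infinite volume, and therefore $|E|=0$ and $E_0=\emptyset$.
\end{proof}

Consequently $Y$ has two ends, which we label by $+$ and $-$.

\begin{coro}\label{area}
Let $T\subset Y$ be a separating surface, smooth with respect to some reflective metric. Then $|T|_g\geq2|\Sigma|$. Moreover, for every open neighbourhood $U\subset N$ of $\Sigma$ there holds, uniformly in $T$,
\begin{equation}\label{weighted}
|T|_g+t\,|T\cap\pr^{-1}(U)|_g\geq2(1+t)|\Sigma|-o(t)\qquad\text{as }t\searrow0.
\end{equation}
\end{coro}
\begin{proof}
Write $T=\partial\Omega$, where $\Omega$ contains the negative end. Let $x_a^\pm\in N_a^\pm$ be the copies of $x\in N$, and consider the bounded sets
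\[
E_a=\{x\in N:x_a^+\in\Omega\text{ or }x_a^-\notin\Omega\},\qquad a=1,2.
\]
If neither $x_a^+$ nor $x_a^-$ lies in $T$, the indicator function of $E_a$ is constant near $x$, and the constant is $1$ if $x\in\Sigma$. Up to a null set, $\Sigma_{E_a}$ is thus contained in $\pr(T\cap(N_a^+\cup N_a^-))\setminus S$. Lemma \ref{minimizing} gives the first claim.

For the second, it remains to bound the infimum of $|\Sigma_E|+t|\Sigma_E\cap U|$ over sets of finite volume from below by $(1+t)|\Sigma|-o(t)$. Let $E^t$ attain this infimum up to $t^2$. Comparison with the empty set shows that $|\Sigma_{E^t}|\to|\Sigma|$. By \eqref{sobolev}, compactness and Lemma \ref{minimizing}, $E^t\to\emptyset$ in $L^1_{loc}$. Lower semicontinuity of the perimeter in $U\cup C$ yields $\liminf|\Sigma_{E^t}\cap U|\geq|\Sigma|$. Since also $|\Sigma_{E^t}|\geq|\Sigma|$, the bound follows.
\end{proof}

\section{A first-order formula for curvature and mass}\label{sec formula}
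In this section we prove the identity on which the approximation is based. The \emph{curvature measure} of a smooth metric $\gamma$ on $N$ is defined by
\[
\K_\gamma(\phi)=\int_N\Sc_\gamma\phi\dvol_\gamma+2\int_{\partial N}H_\gamma\phi\dA_\gamma.
\]
Our hypotheses imply that $\K_g$ is non-negative and finite.

Fix a finite atlas of $N$ consisting of the asymptotic chart and of precompact charts. If a chart meets just one of the faces, we require this face to be $\{x_3=0\}$. In a \emph{corner chart} we require that $\Sigma=\{x_3=0\}$ and that $x_2$ is the collar coordinate $s$, so that $\partial_2$ is normal to $S=\{x_2=0\}$. We write $\partial\gamma$ for the first derivatives of $\gamma$ in these charts. We call $\gamma$ \emph{admissible} if it satisfies \eqref{decay}, if $\K_\gamma$ is finite, and if $\partial_2$ is $\gamma$-normal to $S$ in the corner charts. In particular, $g$ is admissible.

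\begin{lem}\label{formula}
To each admissible metric $\gamma$ one can assign a vector field $B_\gamma=O(|x|^{-2})$ and a function $F_\gamma=O(|x|^{-3})$ such that
\begin{align}
\K_\gamma(\phi)&=\int_N\big(d\phi(B_\gamma)+F_\gamma\phi\big)\dvol_g\qquad\text{for all }\phi\in C^\infty_c(N),\label{weak}\\
\K_\gamma(N)-16\pi m(\gamma)&=\int_NF_\gamma\dvol_g.\label{total}
\end{align}
If $g_j$ are admissible metrics with
\begin{equation}\label{conv}
g_j\to g\text{ uniformly},\qquad\partial g_j\to\partial g\text{ in }L^2\cap L^4,
\end{equation}
then $B_{g_j}\to B_g$ in $L^2\cap L^4$ and $F_{g_j}\to F_g$ in $L^1\cap L^2$.
\end{lem}
\begin{proof}
In each chart, let $e_1,e_2,e_3$ be the $\gamma$-orthonormal frame obtained from $\partial_1,\partial_2,\partial_3$ by the Gram--Schmidt process. Commuting derivatives gives
\[
\Rc(e_i,e_i)=\dv\big(\nabla_{e_i}e_i-(\dv e_i)e_i\big)+(\dv e_i)^2-\operatorname{tr}(\nabla e_i\circ\nabla e_i).
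\]
Put $W=\sum_i(\dv e_i)e_i$. Orthonormality implies $\sum_i\nabla_{e_i}e_i=-W$, so that
\[
\Sc_\gamma=-2\dv W+Q,\qquad Q=\sum_i\big((\dv e_i)^2-\operatorname{tr}(\nabla e_i\circ\nabla e_i)\big).
\]
Along each face, one of the $e_i$ equals the outward normal $\mu$ up to sign: it is $e_2$ for the face $S$ in a corner chart and $e_3$ otherwise. Since $|e_i|=1$, its divergence equals its tangential divergence. Hence $\gamma(W,\mu)=H_\gamma$ on $\partial N$.

Let $\chi_\alpha$ be a fixed partition of unity subordinate to the atlas. When we integrate by parts, the boundary terms cancel:
\[
\K_\gamma(\phi)=\sum_\alpha\int_N\big(2\,d(\chi_\alpha\phi)(W_\alpha)+\chi_\alpha\phi\,Q_\alpha\big)\dvol_\gamma.
\]
This is \eqref{weak}, with
\[
B_\gamma=2J\sum_\alpha\chi_\alpha W_\alpha,\qquad F_\gamma=J\sum_\alpha\big(2\,d\chi_\alpha(W_\alpha)+\chi_\alpha Q_\alpha\big),\qquad J=\frac{\mathrm dvol_\gamma}{\mathrm dvol_g}.
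\]
Here $W_\alpha$ is linear and $Q_\alpha$ is quadratic in $\partial\gamma$, with coefficients that are smooth functions of $\gamma$, and $d\chi_\alpha$ has compact support. This proves the decay and the convergence statements.

To obtain \eqref{total}, integrate by parts with $\phi=1$ over $N\setminus\{|x|>r\}$. We must show that the flux of $-2W$ through the hemisphere $\{|x|=r\}$ tends to $16\pi m(\gamma)$. Let $q=\gamma-g_e$, and let $b$ be the antisymmetric matrix with $b_{il}=q_{il}$ for $l<i$. Up to terms of second order in $q$, there holds $e_i=\partial_i-\frac12(q_{il}+b_{il})\partial_l$. Therefore
\[
-2W^i=\partial_lq_{il}-\partial_iq_{ll}+\partial_lb_{il}+O(|x|^{-3}).
\]
The first two terms produce the first integral in \eqref{mass}. Extend $b$ smoothly and antisymmetrically to $\R^3_+$. The field $(\partial_lb_{il})\partial_i$ has zero Euclidean divergence, so its flux through the hemisphere equals
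\[
\int_{\{|x|\leq r,\,x_3=0\}}(\partial_1b_{31}+\partial_2b_{32})=\int_{\{|x|=r,\,x_3=0\}}\gamma_{i3}\frac{x_i}{r}.
\]
This is the second integral in \eqref{mass}.
\end{proof}

\begin{rema}
If $\K_g$ is non-negative but infinite, the same computation shows that the limit \eqref{mass} is $+\infty$. Integrability of $\Sc$ and $H$ is thus no restriction in Theorem \ref{main}.
\end{rema}

\section{Approximation by reflective metrics}\label{sec approx}
In this section we approximate $g$ and $\K_g$ separately, and then reconcile the two approximations by a conformal change. For a measure $\ell$ on a Riemannian three-manifold, we set
\[
\|\ell\|=\inf\big(\|B\|_{L^2}+\|B\|_{L^4}+\|F\|_{L^{6/5}}+\|F\|_{L^2}\big),
\]
where the infimum is over all pairs $(B,F)$ with $\ell(\phi)=\int(d\phi(B)+F\phi)\dvol$ for every $\phi\in C_c^\infty$. For a function $f$ we write $\|f\|=\|f\dvol\|$. By Lemma \ref{formula}, \eqref{conv} implies $\|\K_{g_j}-\K_g\|\to0$.

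\subsection{Cutting off the metric and its curvature}
Fix a smooth non-increasing function $\eta$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. For large $\lambda$, let $\eta_\lambda=\eta(|x|/\lambda)$, extended by $1$ to the rest of $N$.

\begin{lem}\label{metrics}
There are admissible, reflective metrics $g_j$ which are Euclidean near infinity, satisfy \eqref{conv}, and agree with $g$ on any given compact subset of $N^\circ$ for large $j$.
\end{lem}
\begin{proof}
We make three modifications. Each can be made arbitrarily small in the sense of \eqref{conv} once the preceding ones are fixed.

First, let $\gamma=\eta_\lambda g+(1-\eta_\lambda)g_e$. The difference $\gamma-g$ is supported in $\{|x|\geq\lambda\}$, where it is $O(|x|^{-1})$ and its derivative is $O(|x|^{-2})$, uniformly in $\lambda$.

Second, take collar coordinates $(y,s)$ for $\gamma$ which are the Euclidean ones near infinity, and put
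\[
\gamma'=\gamma+\eta(s/\epsilon)\big(ds^2+\gamma|_{TS}-\gamma\big).
\]
The tensor in parentheses vanishes for $s=0$ and near infinity. Hence $\gamma'-\gamma=O(\epsilon)$ and $\partial(\gamma'-\gamma)=O(1)$, and both are supported in a set of volume $O(\epsilon)$. Near $S$, the metric $\gamma'$ is a product and $\Sigma=\{y\in\partial\Sigma\}$. The double of $(N,\gamma')$ across $S$ is therefore a smooth Riemannian manifold with smooth compact boundary.

Third, apply the same interpolation along the boundary of this double, in the collar given by the normal exponential map. The result is invariant under the reflection across $S$ and is a product near the boundary, so it restricts to a reflective metric on $N$. The last two steps preserve the normal lines of $S$, so this metric is admissible for large $\lambda$.
\end{proof}

\begin{lem}\label{measures}
There are measures $\kappa_j\geq0$ with smooth densities compactly supported in $N^\circ$ such that $\|\kappa_j-\K_g\|\to0$ and $\kappa_j(N)\to\K_g(N)$, and such that $\kappa_j=\K_g$ on any given compact subset of $N^\circ$ for large $j$.
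\end{lem}
\begin{proof}
Again there are three steps. First replace $\K_g$ by $\eta_\lambda\K_g$. By \eqref{weak}, the difference is represented by the pair
\[
\big((1-\eta_\lambda)B_g,\ (1-\eta_\lambda)F_g-d\eta_\lambda(B_g)\big)=\big(O(|x|^{-2}),O(|x|^{-3})\big),
\]
which is supported in $\{|x|\geq\lambda\}$. Its norm tends to zero as $\lambda\to\infty$, and so does its total measure.

Next, the boundary part of $\eta_\lambda\K_g$ is $h\dA$ on $S$, where $h=2\eta_\lambda H\geq0$. In collar coordinates,
\[
\int_Sh\phi\dA=\int_S\int_0^{2\epsilon}h(y)\Big(-\epsilon^{-1}\eta'(s/\epsilon)\,\phi-\eta(s/\epsilon)\,\partial_s\phi\Big)\,\mathrm ds\dA.
\]
So we may replace $h\dA$ by the smooth non-negative measure $-\epsilon^{-1}h\,\eta'(s/\epsilon)\,\mathrm ds\dA$. The total measure is unchanged, and the error has norm $O(\epsilon^{1/4})$.

Finally, cut off the resulting smooth, compactly supported density near $\partial N$. This changes it arbitrarily little in $L^1\cap L^2$.
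\end{proof}

\subsection{The conformal correction}
In the next lemma, $\mathfrak m(\gamma)$ is the sum of the masses of all ends. The uniform bound is obtained by the iteration of De Giorgi and Stampacchia \cite{Sta}.

\begin{lem}\label{conformal}
Let $\gamma$ be a harmonically flat metric with $\|\phi\|_{L^6}\leq c_0\|\nabla\phi\|_{L^2}$ for all $\phi\in C^\infty_c$. There are $\delta,c>0$, depending only on $c_0$, with the following property. If $f\in C_c^\infty$ and $\|f\|\leq\delta$, then $8\Delta u=fu$ has a unique solution $u\in1+\mathcal D$. It is smooth and positive, $u^4\gamma$ is harmonically flat with scalar curvature $u^{-4}(\Sc_\gamma-f)$, and
\[
\sup|u-1|\leq c\|f\|,\qquad\Big|16\pi\big(\mathfrak m(u^4\gamma)-\mathfrak m(\gamma)\big)+\int f\dvol\Big|\leq c\|f\|^2.
\]
\end{lem}
\begin{proof}
Let $\epsilon=\|f\|$, which we may assume to be positive. By interpolation, the norm also controls $\|B\|_{L^3}$, $\|F\|_{L^{3/2}}$ and $\|F\|_{L^{12/7}}$. The H\"older and Sobolev inequalities give, for $\phi,\psi\in\mathcal D$,
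\begin{equation}\label{holder}
\begin{aligned}
\Big|\int f\phi\psi\Big|&\leq c\epsilon\|\nabla\phi\|_{L^2}\|\nabla\psi\|_{L^2},\\
\Big|\int f\phi\Big|&\leq c\epsilon\min\{1,|\{\phi\neq0\}|^{1/4}\}\|\nabla\phi\|_{L^2}.
\end{aligned}
\end{equation}
For small $\delta$, the Lax--Milgram theorem yields a unique $z\in\mathcal D$ with $8\Delta z=f(1+z)$. It is smooth and $\|\nabla z\|_{L^2}\leq c\epsilon$. Put $u=1+z$.

Let $a(k)=|\{|z|>k\}|$. For $0<k\leq1$, testing with $\phi=\operatorname{sign}(z)(|z|-k)_+$ gives
\[
\int(8|\nabla\phi|^2+f\phi^2)=-\int f(\phi+k|\phi|),
\]
so $\|\phi\|_{L^6}\leq c\epsilon\,a(k)^{1/4}$ by \eqref{holder}. Since also $\|z\|_{L^6}\leq c\epsilon$, there is $c_1=c_1(c_0)$ such that
\[
a(k)\leq\Big(\frac{c_1\epsilon}{k}\Big)^6,\qquad a(k')\leq\Big(\frac{c_1\epsilon}{k'-k}\Big)^6a(k)^{3/2}\quad\text{for }k'>k.
\]
Assume that $16c_1\delta<1$ and let $k_i=8c_1\epsilon(2-2^{-i})$. Induction gives $a(k_i)\leq2^{-12i}$. Hence $|z|\leq16c_1\epsilon<1$.

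The scalar curvature of $u^4\gamma$ is $u^{-5}(\Sc_\gamma u-8\Delta u)$, as claimed. Far out in an end, where $\gamma=\mathcal U^4g_e$, the function $\mathcal Uz\in L^6$ is Euclidean harmonic and hence equals $\alpha/|x|+O(|x|^{-2})$ for some $\alpha\in\R$. The mass of this end changes by $2\alpha$, while the flux of $\nabla u$ through it is $-4\pi\alpha$. Integrating the equation, we find
\[
16\pi\big(\mathfrak m(u^4\gamma)-\mathfrak m(\gamma)\big)=-\int f-\int fz,
\]
and $|\int fz|\leq c\epsilon^2$ by \eqref{holder}.
\end{proof}

\begin{prop}\label{approx}
There are reflective metrics $\hat g_j$ which converge to $g$ uniformly on $N$ and smoothly on compact subsets of $N^\circ$, such that $(Y,\hat g_j)$ is harmonically flat with non-negative scalar curvature and each of its ends has mass $2m_j$, where $m_j\to m$.
\end{prop}
\begin{proof}
With $g_j$ and $\kappa_j$ from Lemmas \ref{metrics} and \ref{measures}, define $f_j$ by
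\[
f_j\dvol_{g_j}=\K_{g_j}-\kappa_j=\Sc_{g_j}\dvol_{g_j}-\kappa_j.
\]
Then $f_j\leq\Sc_{g_j}$ and $\|f_j\|\to0$. Since $m(g_j)=0$, Lemma \ref{formula} also gives
\[
\int_Nf_j\dvol_{g_j}=\int_NF_{g_j}\dvol_g-\kappa_j(N)\longrightarrow\int_NF_g\dvol_g-\K_g(N)=-16\pi m.
\]
The lift of $f_j$ to $(Y,g_j)$ is smooth and compactly supported. Our test functions on $N$ satisfy no boundary condition, so we may sum over the four copies. This shows that the norm of the lift tends to zero and that the Sobolev constants of $(Y,g_j)$ are bounded.

For large $j$, let $u_j$ be the solution given by Lemma \ref{conformal} and put $\hat g_j=u_j^4g_j$. By uniqueness, $u_j$ is invariant under both reflections. Thus $\hat g_j$ is reflective, its ends have the same mass $2m_j$, and $16\pi\cdot4m_j=-4\int_Nf_j\dvol_{g_j}+o(1)$. Hence $m_j\to m$. Finally, $u_j\to1$ uniformly. On a compact subset of $N^\circ$ we eventually have $g_j=g$ and $\Delta_gu_j=0$, so the convergence there is smooth.
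\end{proof}

\section{Proof of the main result}\label{sec proof}
We now apply Theorem \ref{closed} to the metrics of Proposition \ref{approx} and, in the case of equality, to two variations of them.

\subsection{The inequality}
By Corollary \ref{area} and uniform convergence, every separating surface in $(Y,\hat g_j)$ has area at least $(2-o(1))|\Sigma|$. Theorem \ref{closed}(ii) yields
\[
2m=\lim_{j\to\infty}2m_j\geq\sqrt{\frac{2|\Sigma|}{16\pi}},
\]
which is the inequality of Theorem \ref{main}. The space \eqref{model} has mass $m$ and $|\Sigma|=32\pi m^2$, so it attains equality.

\subsection{The case of equality}
Assume now that $|\Sigma|=32\pi m^2$. Let $v$ minimize $\int_N|\nabla v|^2\dvol_g$ among all $v\in1+\mathcal D$ vanishing on $\Sigma$, and denote the minimum by $4\pi\cp$. Then $v$ is non-constant and harmonic, with $0<v<1$ in $N^\circ$. Put $w_\pm=(1\pm v)/2$.

\begin{lem}\label{flat}
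There holds $\cp=m$, and both metrics $w_\pm^4g$ are flat in $N^\circ$.
\end{lem}
\begin{proof}
Define $v_j$ and $\cp_j$ in the same way for $\hat g_j$. Uniform convergence of the metrics implies that $\cp_j\to\cp$ and that $v_j$ is a minimizing sequence for $g$. Hence $v_j-v\to0$ in $\mathcal D$, and smoothly on compact subsets of $N^\circ$. Extend $v_j$ from $N_1^+$ to $Y$, evenly across $S$ and oddly across $\Sigma$. The extension is $\hat g_j$-harmonic and $|v_j|<1$. Since energy equals flux, $v_j=\pm(1-2\cp_j/|x|)+O(|x|^{-2})$ in the two ends. For $t\geq-1$, the metric
\[
g_{j,t}=\Big(1+\frac t2(1-v_j)\Big)^4\hat g_j
\]
on $Y$ therefore has non-negative scalar curvature, and its positive end has mass $2(m_j+t\cp_j)$.

We first take $t>0$. Let $0<\epsilon<1$. In the reflected charts of our fixed atlas, the $v_j$ are bounded solutions of divergence form equations with uniform ellipticity constants. By the De Giorgi--Nash estimate \cite[Theorem 8.22]{GT}, there is a neighbourhood $U$ of $\Sigma$ such that $|v_j|\leq\epsilon$ in $\pr^{-1}(U)$ for all $j$. Thus $g_{j,t}\geq\hat g_j$ everywhere and $g_{j,t}\geq(1+2(1-\epsilon)t)\hat g_j$ in $\pr^{-1}(U)$. Applying Theorem \ref{closed}(ii) and \eqref{weighted}, and letting $j\to\infty$, we obtain
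\[
(m+t\cp)^2\geq\big(1+2(1-\epsilon)t\big)m^2-o(t).
\]
Letting $t\to0$ and then $\epsilon\to0$ gives $\cp\geq m$.

Next we take $t=-1$ and write $\bar g_j=g_{j,-1}$. In the negative end, $\bar g_j=\mathcal U^4g_e$ with $\mathcal U=\cp_j/|x|+O(|x|^{-2})$ harmonic. The Kelvin transform shows that $\bar g_j$ extends smoothly over an added point. We obtain a harmonically flat manifold with one end, of mass $2(m_j-\cp_j)$. By Theorem \ref{closed}(i), $m_j\geq\cp_j$. Hence $\cp=m$, and the masses of the $\bar g_j$ tend to zero.

The Sobolev constants of the $\bar g_j$ are bounded. Indeed, $w_j=(1+v_j)/2$ is $\hat g_j$-harmonic, so for $\phi\in C_c^\infty(Y)$ we have
\[
\|\nabla\phi\|_{L^2(\bar g_j)}=\|\nabla(w_j\phi)\|_{L^2(\hat g_j)},\qquad\|\phi\|_{L^6(\bar g_j)}=\|w_j\phi\|_{L^6(\hat g_j)},
\]
and the added point has zero capacity.

Fix a sign. In the interior of $N_1^\pm$, the metrics $\bar g_j$ converge locally smoothly to $\bar g=w_\pm^4g$. Let $q$ be a smooth symmetric two-tensor with compact support there. For small $|s|$, apply Lemma \ref{conformal} to $\gamma=\bar g_j+sq$ and $f=\Sc_\gamma-\Sc_{\bar g_j}$, noting that $\|f\|\leq c|s|$ uniformly in $j$. The resulting metric has non-negative scalar curvature, so Theorem \ref{closed}(i) gives
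\[
0\leq32\pi(m_j-\cp_j)-\int f\dvol_\gamma+cs^2.
\]
In the limit $j\to\infty$, this becomes
\[
\int(\Sc_{\bar g+sq}-\Sc_{\bar g})\dvol_{\bar g+sq}\leq cs^2
\]
for both signs of $s$. The derivative of the left-hand side at $s=0$, which is $-\int\langle\Rc_{\bar g},q\rangle\dvol_{\bar g}$, must vanish. Since $q$ is arbitrary, $\bar g$ is Ricci-flat, and hence flat.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
For a positive harmonic function $w$ there holds
\[
w^2\Rc_{w^4g}=w^2\Rc_g-2w\nabla^2w+6\,dw\otimes dw-2|dw|^2g.
\]
Subtracting these identities for $w_+$ and $w_-$, we find $\nabla^2v=v\Rc_g$ in $N^\circ$. Along coordinate segments, this is a linear ordinary differential equation for $(v,dv)$ whose coefficients are smooth up to $\partial N$. Hence $v$ is smooth on all of $N$, including the corner. It satisfies the natural boundary condition $\partial_\mu v=0$ on $S$, and $v<1$ on $N$ by the Hopf lemma.

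Let $\bar g=w_+^4g$ and $\rho=(w_+/w_-)^2\geq1$. Both $\bar g$ and $\rho^{-2}\bar g$ are flat, so
\[
0=\rho\Rc_{\rho^{-2}\bar g}=\bar\nabla^2\rho+\big(\bar\Delta\rho-2\rho^{-1}|d\rho|^2_{\bar g}\big)\bar g.
\]
Thus $\bar\nabla^2\rho=\beta\bar g$ for a function $\beta$, and taking the trace gives $|d\rho|_{\bar g}^2=2\beta\rho$. Differentiating $\partial_i\partial_l\rho=\beta\delta_{il}$ in flat coordinates shows that $\beta$ is constant. It is positive because $\rho$ is not constant. With $r_0=\sqrt{2/\beta}$ and $r=r_0\sqrt\rho$, we obtain
\[
|dr|_{\bar g}=1,\qquad\bar\nabla^2r^2=2\bar g.
\]

The unit field $\bar\nabla r$ is tangent to $S$ and is the inward normal along $\Sigma$, where $r=r_0$. Its flow lines exist for all positive times since $\bar g$ is complete, and they reach $\Sigma$ in the backward direction since $r\geq r_0$. The flow therefore identifies $N$ with $[r_0,\infty)\times\Sigma$, and $\bar g=dr^2+r^2\sigma$ for a fixed metric $\sigma$ on $\Sigma$. In particular, $\Sigma$ is connected and has non-empty boundary. As $\bar g$ is flat, $\sigma$ has Gauss curvature $1$. Solving for $v$, we find
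\[
v=\frac{r-r_0}{r+r_0},\qquad g=\Big(1+\frac{r_0}r\Big)^4(dr^2+r^2\sigma).
\]
By Lemma \ref{flat} and the assumed equality,
\[
4\pi m=\int_N|\nabla v|^2\dvol_g=2r_0|\Sigma|_\sigma,\qquad32\pi m^2=|\Sigma|_g=16r_0^2|\Sigma|_\sigma.
\]
Hence $r_0=m$ and $|\Sigma|_\sigma=2\pi$.

Finally, the mean curvature of $S$ is a positive multiple of the geodesic curvature $k_\sigma$ of $\partial\Sigma$, so $k_\sigma\geq0$. The Gauss--Bonnet theorem gives
\[
2\pi+\int_{\partial\Sigma}k_\sigma=2\pi\chi(\Sigma)\leq2\pi.
\]
Thus $(\Sigma,\sigma)$ is a disc of curvature $1$ with geodesic boundary, that is, a unit hemisphere, and $(N,g)$ is isometric to \eqref{model}.
\end{proof}

\end{document}
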